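\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ICF}{\mathcal{I}_{\mathrm{CF}}}
\newcommand{\Imot}{\mathcal{I}_{\mathrm{mot}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
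\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Const}{Const}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Confluence relations at the prime $3$]{Confluence relations and integral relations among multiple zeta values at the prime $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Sato proved that their confluence relations contain the regularized double shuffle and duality relations. Hirose recently proved that they contain an odd multiple of every motivic relation with integer coefficients. We show that the multiplier can also be taken prime to $3$, and we give an explicit basis of the motivic multiple zeta values over $\ZZ_{(3)}$. The proof combines a representation of the five-point braid Lie algebra in characteristic $3$ with a result that holds at all primes: modulo the confluence relations, every admissible word is an integral combination of words whose indices have no entry equal to $1$.
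\end{abstract}

\maketitle

\section{Introduction}

An index $\kk=(k_1,\dots,k_r)$ of positive integers is admissible if it is empty or $k_r\ge2$. It then defines the multiple zeta value (MZV)
\[
\zeta(\kk)=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}
\]
of weight $k_1+\dots+k_r$. Put $\cA=\ZZ\langle e_0,e_1\rangle$ and $\cA^0=\ZZ\oplus e_1\cA e_0$. The words $w(\kk)=e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$ with $\kk$ admissible form a basis of $\cA^0$, and iterated integration gives the linear map $L(w(\kk))=(-1)^r\zeta(\kk)$. Let $\Imot\subset\cA^0$ be the kernel of the corresponding map to motivic MZVs. By Brown's theorem \cite{BrownMT}, the weight $k$ part of $\cA^0/\Imot$ is free of rank $d_k$, where
\[
\sum_{k\ge0}d_kT^k=\frac1{1-T^2-T^3}.
\]

Hirose and Sato \cite{HS} constructed a $\ZZ$-module $\ICF\subset\cA^0$ of relations, the confluence relations, and proved that it contains the regularized double shuffle and duality relations. Their theorem has since been strengthened as follows.
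\begin{itemize}
\item Furusho \cite{FurushoCF} showed that over $\QQ$ the confluence relations are equivalent to the pentagon equation. In particular $\ICF\subset\Imot$ (see \cite[Section 1.2]{Hirose}).
\item The Deligne--Drinfeld conjecture was proved in \cite{OpenAI}, and the proof was simplified by Willwacher \cite{Willwacher}. The argument is by reduction modulo $2$.
\item Hirose \cite{Hirose} showed that $(\cA^0/\ICF)\otimes\ZZ_{(2)}$ is spanned by the Hoffman words, that is, the $w(\kk)$ with all $k_i\in\{2,3\}$. Hence $\ICF\otimes\ZZ_{(2)}=\Imot\otimes\ZZ_{(2)}$.
\end{itemize}
Thus $\Imot/\ICF$ is a finite group of odd order in each weight. The best possible form of the theorem of Hirose and Sato would be the vanishing of this group. The results above do not determine its $p$-part for any odd prime $p$.

The main purpose of this paper is to settle the prime $3$. We prove (Theorem \ref{thm:main}) that
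\[
\ICF\otimes\ZZ_{(3)}=\Imot\otimes\ZZ_{(3)}.
\]
So every motivic relation has a multiple, by an integer prime to $6$, which is a confluence relation. The Hoffman words cannot be used here, because $\zeta(2,2)=3\zeta(1,3)$. They are replaced by the integrals
\begin{equation}\label{eq:integrals}
\int_{0<t_1<\dots<t_r<1}\eta_{k_1}(t_1)\cdots\eta_{k_r}(t_r)\qquad(k_1,\dots,k_r\in\{2,3\}),
\end{equation}
where
\[
\eta_2(t)=\log t\,\frac{dt}{t-1},\qquad
\eta_3(t)=\Bigl(\tfrac12\log^2t+\log t\,\log(1-t)\Bigr)\frac{dt}{t-1}.
\]
We show that they give a basis of $(\cA^0/\ICF)\otimes\ZZ_{(3)}$. Iterated integrals of two forms of weights $2$ and $3$ were proposed as bases over $\QQ$ by Chapoton \cite{Chapoton}.

Our second result holds at all primes and is needed for the first. We prove (Theorem \ref{thm:drop}) that $\cA^0/\ICF$ is spanned over $\ZZ$ by the $w(\kk)$ with all $k_i\ge2$. For the real numbers $\zeta(\kk)$ this is a theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}. The new point is that the reduction takes place inside $\ICF$ with no denominators. It bounds the number of generators of $\Imot/\ICF$, but we do not prove that this group has no $p$-torsion for $p\ge5$.

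The method is as follows. A linear form modulo $p$ which kills $\ICF$ and all products is a primitive polynomial $\psi(x,y)$ satisfying the pentagon equation. We apply this equation to a generating series of finite sums and find that $\psi$ is determined by its values on indices without ones. For odd $p$ it follows that $\psi$ is determined by its class modulo $(x+y)^3$. For $p=3$ we evaluate the pentagon equation in a second representation, which recovers $\psi$ from its class modulo $x^3$. Reducing this formula modulo $(x+y)^3$, and then also modulo $y^3$, leaves only two generators, of weights $2$ and $3$. The representation and the last reduction are modelled on the characteristic $2$ argument of \cite{OpenAI} and \cite[Section 3]{Willwacher}. The use of the third residue $x+y$ and of the indices without ones has no counterpart there.

Section \ref{sec:primitive} introduces the primitive solutions and their pentagon equation. Section \ref{sec:drop} treats the indices without ones. Section \ref{sec:three} gives the reconstruction formula in characteristic $3$, and Section \ref{sec:main} proves the main theorem. Appendix \ref{sec:appendix} contains the proof of a complementary lemma.

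\subsection{Notations.}
We write $\ZZ_{(p)}$ for the ring of rational numbers with denominator prime to $p$, and $M_k$ for the part of weight (degree) $k$ of a graded module $M$. The two-sided ideal generated by $f,g,\dots$ is $(f,g,\dots)$. An element of a ring, when regarded as an operator, acts by left multiplication. An index is \emph{without ones} if all its entries are at least $2$.

\section{Primitive solutions of the confluence relations}\label{sec:primitive}

\subsection{Algebraic settings}
We recall the construction of \cite{HS}. Put $\cA_z=\ZZ\langle e_0,e_1,e_z\rangle$. Let $\cA_z^0$ be spanned by the words which neither begin with $e_0$ nor end with $e_1$. Let $\cA_z^{-2}$ be spanned by $1$ and the words of $\cA_z^0$ ending with $e_0$. For $b\in\{0,z\}$ put
\[
\partial_{1,b}(e_{a_1}\cdots e_{a_n})=\sum_{i=1}^n\bigl(\delta_{\{a_i,a_{i+1}\},\{1,b\}}-\delta_{\{a_{i-1},a_i\},\{1,b\}}\bigr)e_{a_1}\cdots\widehat{e_{a_i}}\cdots e_{a_n},
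\]
where $a_0=0$ and $a_{n+1}=1$. Let $\Const$ be the substitution $e_z\mapsto0$, and define
\[
\varphi_\shuffle(w)=\sum_{r\ge0}\ \sum_{b_1,\dots,b_r\in\{0,z\}}\Const(\partial_{1,b_1}\cdots\partial_{1,b_r}w)\shuffle e_{b_1}\cdots e_{b_r}\qquad(w\in\cA_z^0).
\]
Here the first factors lie in $\cA^0$, and the terms with $b_1=0$ vanish.

We have $\cA_z=\bigoplus_{i,j}\cA_z^0\shuffle e_0^i\shuffle e_1^j$, and likewise for $\cA$. Let $\reg:\cA\to\cA^0$ be the projection, which is a shuffle homomorphism. The module of confluence relations is
\[
\ICF=\{\lambda(w-\varphi_\shuffle(w))\mid w\in\cA_z^0\}
\]
for a certain graded shuffle homomorphism $\lambda:\cA_z^0\to\cA^0$. We use the following facts from \cite{HS}.
\begin{enumerate}
\item[(C1)] $\lambda(w)=w|_{z\to1}$ on $\cA_z^{-2}$, and $\lambda(w)=\reg(w|_{z\to1})$ on $\cA_z^0\cap\ZZ\langle e_0,e_z\rangle$. The module $\ICF$ is an ideal of $(\cA^0,\shuffle)$.
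\item[(C2)] The shuffle product maps $\cA_z^{-2}\otimes(\cA_z^0\cap\ZZ\langle e_1,e_z\rangle)$ onto $\cA_z^0$.
\item[(C3)] For $u,v\in\cA^0$, both $u\shuffle v-u*v$ and $u-\tau_\infty(u)$ lie in $\ICF$. Here $*$ is the stuffle product, and $\tau_\infty$ is the anti-automorphism $e_0\mapsto-e_1$, $e_1\mapsto-e_0$.
\end{enumerate}

Free algebras are Hopf algebras in which the generators are primitive. A primitive polynomial $\phi$ is sent to $-\phi$ by the antipode, and
\begin{equation}\label{eq:additive}
\phi(u_1+v_1,u_2+v_2,\dots)=\phi(u_1,u_2,\dots)+\phi(v_1,v_2,\dots)\qquad\text{if all }[u_i,v_j]=0.
\end{equation}
Consequently, for arbitrary elements $u_i,v_i$ of an algebra, the operators $T_i(f)=u_if-fv_i$ satisfy
\begin{equation}\label{eq:twosided}
\phi(T_1,T_2,\dots)(f)=\phi(u_1,u_2,\dots)f-f\phi(v_1,v_2,\dots).
\end{equation}

\begin{defn}
Let $p$ be a prime and $k\ge2$. A \emph{primitive solution} of weight $k$ modulo $p$ is a linear map $\psi:\cA^0_k\to\FF_p$ which kills the confluence relations and all shuffle products of two elements of $\cA^0$ of positive weight. We extend it to $\cA_k$ as $\psi\circ\reg$. We identify it with the polynomial $\psi(x,y)\in\FF_p\langle x,y\rangle$ whose coefficients are its values, $x$ and $y$ being dual to $e_0$ and $e_1$.
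\end{defn}

The polynomial $\psi$ is primitive and $\psi(x,0)=\psi(0,y)=0$. By \eqref{eq:additive},
\begin{equation}\label{eq:shift}
\psi(u+c,v)=\psi(u,v+c)=\psi(u,v)\qquad\text{if $c$ commutes with $u$ and $v$.}
\end{equation}
Since $\tau_\infty$ commutes with $\reg$ and is the antipode followed by the exchange of the letters, (C3) gives
\begin{equation}\label{eq:antisym}
\psi(y,x)=-\psi(x,y).
\end{equation}

\begin{lem}\label{lem:criterion}
Let $\mathcal B\subset\cA^0$ be a graded submodule whose image in $\cA^0/\ICF$ is a subring. If every primitive solution modulo $p$ which kills $\mathcal B$ is zero, then $\cA^0=\mathcal B+\ICF+p\cA^0$.
\end{lem}
\begin{proof}
Otherwise let $k$ be the least weight in which the equality fails. The right-hand side contains all products of weight $k$ of two elements of positive weight. Hence a nonzero linear form on the quotient in weight $k$ is a primitive solution which kills $\mathcal B$.
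\end{proof}

\subsection{The pentagon equation}
Fix a set of five labels. Let $\cU$ be the $\ZZ$-algebra generated by primitive elements $X_{ij}=X_{ji}$ ($i\ne j$) of degree one, with the relations
\[
[X_{ij},X_{lm}]=0,\qquad X_{ij}+X_{jh}+X_{hi}=X_{lm}\qquad(i,j,h,l,m\text{ distinct}).
\]
This is the enveloping algebra of the five-point sphere braid Lie algebra (cf.\ \cite{Ihara}). For fixed $m$ the four elements $X_{im}$ have sum zero, and any three of them generate a free subalgebra, also modulo $p$. The quotient by all the $X_{im}$ is free on $X_{ij},X_{ih}$.

A cyclic order $1,\dots,5$ of the labels gives generators $g_i=X_{i,i+1}$ ($i\in\ZZ/5\ZZ$). Substituting $X_{i,i+2}=g_{i+3}-g_i-g_{i+1}$, one sees that the relations of $\cU$ amount to
\begin{equation}\label{eq:braid}
[g_i,g_{i+2}]=0\quad(i\in\ZZ/5\ZZ),\qquad\sum_{i\in\ZZ/5\ZZ}[g_i,g_{i+1}]=0.
\end{equation}

In characteristic zero the next proposition is contained in \cite{FurushoCF}. We need it modulo $p$, so we give a proof.

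\begin{prop}\label{prop:pentagon}
A primitive solution $\psi$ modulo $p$ satisfies $\sum_{i\in\ZZ/5\ZZ}\psi(g_i,g_{i+1})=0$ in $\cU\otimes\FF_p$.
\end{prop}
\begin{proof}
Use the labels $0,t,1,z,\infty$ and put $x_a=X_{at}$. Pair $\cA_z$ with the free algebra on $x_0,x_1,x_z$ by making $e_a$ dual to $x_a$. Put
\[
l_0=X_{01}+x_1,\quad l_z=X_{1z},\quad r_0=X_{01}+x_0,\quad r_z=X_{1z}+x_z.
\]
Since $[x_a,X_{ab}]=[x_b,x_a]$, the transpose of $\partial_{1,b}$ is $f\mapsto fr_b-l_bf$. By \eqref{eq:twosided} and the antipode, for $w$ of the same weight $k$ as $\psi$,
\[
\sum_{b_1,\dots,b_k}(\partial_{1,b_1}\cdots\partial_{1,b_k}w)\,\psi(e_{b_1}\cdots e_{b_k}|_{z\to1})=\langle w,\psi(r_0,r_z)-\psi(l_0,l_z)\rangle,
\]
and the difference on the right lies in the free algebra. Consider the primitive element
\[
\Pi=\psi(x_0,x_1+x_z)-\psi(x_0,x_1)-\psi(r_0,r_z)+\psi(l_0,l_z)-\psi(x_1,-x_1-x_z)
\]
of the free algebra. The terms of $\varphi_\shuffle(w)$ with $0<r<k$ are products. So for $w\in\cA_z^{-2}$, (C1) gives $\langle w,\Pi\rangle=\psi(\lambda(w-\varphi_\shuffle(w)))=0$.

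Setting all $X_{i0}=0$ sends $\Pi$ to zero, and so does setting all $X_{iz}=0$. Thus $\Pi$ also kills $\ZZ\langle e_1,e_z\rangle$ and $\ZZ\langle e_0,e_1\rangle$. By (C2), these two modules and $\cA_z^{-2}$ generate $(\cA_z,\shuffle)$. Hence $\Pi=0$. By \eqref{eq:shift},
\[
\Pi=\psi(X_{0t},X_{\infty0})-\psi(X_{0t},X_{t1})-\psi(X_{z\infty},X_{\infty0})+\psi(X_{z\infty},X_{1z})-\psi(X_{t1},X_{1z}),
\]
and \eqref{eq:antisym} finishes the proof.
\end{proof}

The following is a form, in odd characteristic, of a result of Drinfeld \cite[Proposition 5.7]{Drinfeld}. It is proved in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:special}
Let $\psi$ be a primitive solution of weight $k\ge3$ modulo an odd prime $p$. Then, for some $\gamma\in\FF_p$,
\[
[x,\psi(-x-y,x)]+[y,\psi(-x-y,y)]=\gamma\bigl((x+y)^{k+1}-x^{k+1}-y^{k+1}\bigr).
\]
\end{lem}

\section{The confluence relations imply the reduction to indices without ones}\label{sec:drop}

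In this section $p$ is any prime.

\subsection{Pure functions}
Consider real functions on the triangle $0<t<s<1$. We call the integer constants \emph{pure} of weight $0$. We call $P$ \emph{pure} of weight $k$ if
\[
dP=\sum_{D}P_D\,d\log D,\qquad D\in\{t,\ s,\ 1-t,\ 1-s,\ s-t\},
\]
with all $P_D$ pure of weight $k-1$. For $w\in\cA^0$, let $I(0;w;t)$ be the iterated integral from $0$ to $t$ in which $e_a$ stands for $dt/(t-a)$.

\begin{lem}\label{lem:fiveterm}
Let $P$ be pure of weight $k$ and let $w\in\cA^0_k$. Assume that $P$ tends to $0$ at all points $(0,s)$ with $0\le s<1$ and $(t,t)$ with $0\le t\le1$, and that $\lim_{s\to1}P(t,s)=I(0;w;t)$ for $0<t<1$. Then $\psi(w)=0$ for every primitive solution $\psi$ of weight $k$.
\end{lem}
\begin{proof}
Use the labels $0,t,s,1,\infty$. For the five functions $D$, in the order listed, let $X_D$ be $X_{0t},X_{0s},X_{t1},X_{s1},X_{ts}$. These elements generate $\cU$. Let $\mathcal G$ be a solution of $d\mathcal G=\mathcal G\sum_DX_D\,d\log D$ with constant term $1$, in the completion of $\cU\otimes\mathbb R$.

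The coefficients of $\mathcal G$ are the iterated integrals on $M_{0,5}$. They are linearly independent over the rational functions, and their span is stable under integration of closed forms $\sum_D f_D\,d\log D$ (see \cite[Section 3]{BrownModuli}). By induction, $P=S(\mathcal G)$ for a real linear form $S$ vanishing in degrees $>k$, and $P_D=S(\mathcal GX_D)$. In particular $S(\cU_k)\subset\ZZ$.

Blowing up $(0,0)$ and $(1,1)$ turns the triangle into a pentagon. Its sides correspond to the five generators $g_i$. The two sides that meet the side $g_{i+3}$ are $g_i$ and $g_{i+1}$. Near the side $g_{i+3}$, with normal coordinate $\varepsilon$ and coordinate $v$ along the side, we have
\[
\mathcal G=c\,\varepsilon^{g_{i+3}}\,\mathcal G_i(v)+O(\varepsilon|\log\varepsilon|^k)
\]
in degrees $\le k$. Here $c$ is a constant series with constant term $1$, and $\mathcal G_i$ is the generating series of the iterated integrals in $v$. Its two residues $u_i,u_i'$ are $g_i,g_{i+1}$ up to integer multiples of $g_{i+3}$.

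So the limit of $P$ on this side is $S(c\,\mathcal G_i(v))$. The value of $S$ on a word of length $k$ in $u_i,u_i'$ is therefore the coefficient of the corresponding iterated integral in this limit. For four sides all these values are zero. For the side $s=1$ they are the coefficients of $w$. Now apply $S$ modulo $p$ to the equation of Proposition \ref{prop:pentagon}, and use \eqref{eq:shift}.
\end{proof}

\subsection{Finite sums with two parameters}
Let $V=\ZZ\langle v_1,v_2,\dots\rangle$ with $\deg v_j=j$. Put
\[
a(n)=1+\sum_{j\ge1}\frac{v_j}{n^j},\qquad c(m)=1-\frac{v_1}m,\qquad N=n+m.
\]
Identities between such series are understood degree by degree in $V$.

\begin{lem}\label{lem:sigma}
There is a ring automorphism $\sigma_N=\mathrm{id}+\sum_{j\ge1}\sigma^{(j)}N^{-j}$ of $V[[N^{-1}]]$, where $\sigma^{(j)}:V\to V$ has degree $j$ and $\sigma^{(1)}=-\ad v_1$, such that
\begin{equation}\label{eq:sigma}
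\sigma_N(a(n))\,(m-v_1)=(m-\sigma_N(v_1))\,a(n).
\end{equation}
\end{lem}
\begin{proof}
Put $h=1+\sum_jv_j(N-v_1)^{-j}$, $\tilde v=hv_1h^{-1}$ and $\tilde a=(m-\tilde v)a(n)(m-v_1)^{-1}$. Expand $(m-\tilde v)a(N-m)$ in powers of $m$, written on the right, and substitute $m=v_1$. The result is $hv_1-\tilde vh=0$. So this series is right divisible by $m-v_1$, and $\tilde a$ has no pole at $m=0$.

The part of $\tilde a$ of degree $j>0$ has coefficients in $\ZZ[n^{-1},m^{-1},N^{-1}]$ which are homogeneous of degree $-j$. It tends to $0$ as $n\to\infty$ with $N$ fixed. Using $\frac1{nm}=\frac1N(\frac1n+\frac1m)$ we get
\[
\tilde a=1+\sum_j\tilde v_jn^{-j},\qquad\tilde v_j\in\prod_{i\ge0}V_{i+j}N^{-i}.
\]
Letting $n\to\infty$ gives $\tilde v_1=\tilde v$. Letting $N\to\infty$ gives $\tilde a=a-[v_1,a]/N+O(N^{-2})$. Define $\sigma_N(v_j)=\tilde v_j$.
\end{proof}

For integers $n,m\ge0$ put
\[
G(n,m)=c(N)^{-1}a(1)\cdot c(N-1)^{-1}a(2)\cdots c(m+1)^{-1}a(n),\qquad G(0,m)=1.
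\]
Define operators by $\bA f=fa(n)$, $\bB f=c(N)^{-1}\sigma_N(f)$ and $\bC f=fc(m)$. They are power series in $n^{-1}$, $N^{-1}$ and $m^{-1}$ respectively, with constant term $1$. By \eqref{eq:sigma}, $\sigma_N$ sends $c(N-j)^{-1}a(j)$ to $a(j)c(N-j)^{-1}$. Hence
\begin{equation}\label{eq:steps}
G(n,m)=\bA\bB\,G(n-1,m)\quad(n\ge1),\qquad G(n,m)=\bC\bB\,G(n,m-1)\quad(m\ge1).
\end{equation}

Fix a nonempty admissible index $\kk=(k_1,\dots,k_r)$ of weight $k$. Let $e$ be the linear form which takes the coefficient of $v_{k_1}\cdots v_{k_r}$. It vanishes on $Vv_1$. Put $g(n,m)=e(G(n,m))$. Explicitly,
\begin{equation}\label{eq:g}
g(n,m)=\sum_{J\subset\{i\mid k_i=1\}}\ \sum_{\substack{1\le n_1\le\dots\le n_r\le n\\ n_i<n_{i+1}\text{ if }i\notin J,\ i<r}}\ \prod_{i\in J}\frac1{N+1-n_i}\prod_{i\notin J}\frac1{n_i^{k_i}}.
\end{equation}
As $m\to\infty$, this decreases to the term $J=\emptyset$, which is the harmonic sum $\zeta_{\le n}(\kk)$. Moreover
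\begin{equation}\label{eq:error}
\epsilon_n:=g(n,0)-\zeta_{\le n}(\kk)=O(n^{-1}\log^rn).
\end{equation}
Indeed, if $m=0$ and $i\in J$, use $n_r^{-k_r}\le(n_in_r)^{-1}$ and split $1/(n_i(n+1-n_i))$ into partial fractions.

The numbers $g(n,0)$ are the zeta-diamond values of \cite{HMSW}, where the next lemma was first proved. In our setting it has a short proof.

\begin{lem}\label{lem:diamond}
There are integers $c_\bl$, independent of $n$, such that $g(n,0)=\sum_\bl c_\bl\,\zeta_{\le n}(\bl)$, where $\bl$ runs over the indices of weight $k$ without ones.
\end{lem}
\begin{proof}
Put $\bT(n)f=c(n)^{-1}\sigma_n(f)a(n)$, so that $G(n,0)=\bT(n)\cdots\bT(1)1$. Setting $m=0$ in \eqref{eq:sigma} gives $\sigma_n(v_1)a(n)=\sigma_n(a(n))v_1$. Hence the coefficients of $\bT(n)$ preserve $Vv_1$. The coefficient of $n^{-1}$ is $f\mapsto v_1f-[v_1,f]+fv_1=2fv_1$. Thus on $V/Vv_1$ we have $\bT(n)=1+\sum_{j\ge2}\bT_jn^{-j}$, with $\bT_j$ of degree $j$. Expanding the product proves the lemma.
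\end{proof}

\subsection{The generating series}
Define
\[
P(t,s)=(s-t)\sum_{n,m\ge0}\bigl(g(n,m+1)-g(n,m)\bigr)t^ns^m.
\]

\begin{lem}\label{lem:pure}
The function $P$ is pure of weight $k$.
\end{lem}
\begin{proof}
Let $E$ be the graded dual of $V$. Consider finite sums $\phi$ of terms $e'n^{-\alpha}m^{-\beta}N^{-\gamma}$ with $e'\in E$ and $\alpha,\beta,\gamma\ge0$. Give such a term the weight $\deg e'+\alpha+\beta+\gamma$. Composition with $\bA^{\pm1},\bB^{\pm1},\bC^{\pm1}$ preserves the weight. Let $E^{(n)},E^{(m)},E^{(N)}$ be spanned by the terms in which only $\alpha$, only $\beta$, only $\gamma$ is positive, respectively. Let $E^{(2)}$ be spanned by the terms with at least two positive exponents. Put
\[
[\phi]=\sum_{n,m\ge1}\phi\,G(n,m)\,t^ns^m,\qquad
[\phi]_1=\sum_{n\ge1}\phi\,G(n,0)\,t^n,\qquad
[\phi]_2=\sum_{m\ge1}\phi\,G(0,m)\,s^m,
\]
with $N=n$ in the second sum and $N=m$ in the third. These series converge for $|t|,|s|<1$.

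Let $\cM$ be spanned over $\ZZ$ by $1$, $[E^{(2)}]$, $[E^{(n)}]_1$ and $[E^{(m)}]_2$. From \eqref{eq:steps} we obtain
\begin{align}
(1-t)[\phi]&=[\phi(1-\bB^{-1}\bA^{-1})]+t[\phi]_2&&(\phi\in E^{(m)}),\label{eq:sum1}\\
(1-s)[\phi]&=[\phi(1-\bB^{-1}\bC^{-1})]+s[\phi]_1&&(\phi\in E^{(n)}).\label{eq:sum2}
\end{align}
All brackets on the right lie in $\cM$. For $\phi\in E^{(N)}$ put $S_\phi=\sum_{n,m\ge0}(\phi\bB)|_{N=n+m+1}G(n,m)\,t^ns^m$. Then \eqref{eq:steps} gives
\[
tS_\phi=[\phi\bA^{-1}]+[\phi\bA^{-1}]_1,\qquad sS_\phi=[\phi\bC^{-1}]+[\phi\bC^{-1}]_2.
\]
Both right-hand sides are congruent to $[\phi]$ modulo $\cM$. Hence
\begin{equation}\label{eq:sum3}
(s-t)S_\phi\in\cM,\qquad[\phi]\in\cM+\frac t{s-t}\cM\qquad(\phi\in E^{(N)}).
\end{equation}
All these formulas preserve the weight.

We show by induction on the weight that the generators of $\cM$ are pure. We have
\[
d[\phi]=[n\phi]\,d\log t+[m\phi]\,d\log s=[n\phi]\,d\log\tfrac ts+[N\phi]\,d\log s=[m\phi]\,d\log\tfrac st+[N\phi]\,d\log t.
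\]
For a term $\phi\in E^{(2)}$, choose an expression whose two multipliers both occur in the denominator of $\phi$. Each product has weight one less than $\phi$, and there are four cases:
\begin{itemize}
\item it lies in $E^{(2)}$;
\item it lies in $E^{(m)}$ and stands in front of $d\log t$;
\item it lies in $E^{(n)}$ and stands in front of $d\log s$;
\item it lies in $E^{(N)}$ and stands in front of $\pm d\log(t/s)$.
\end{itemize}
By \eqref{eq:sum1}, \eqref{eq:sum2} and \eqref{eq:sum3}, $d[\phi]$ lies in $\sum_D\cM\,d\log D$. For $d[\phi]_1=[n\phi]_1\,d\log t$ the same conclusion follows from
\[
(1-t)[e']_1=[e'(1-\bB^{-1}\bA^{-1})]_1+t\,e'(1)\qquad(e'\in E),
\]
and $[\phi]_2$ is treated in the same way.

Finally take $\phi=e(1-\bB^{-1})\in E^{(N)}$. Since $e\bC=e$, \eqref{eq:steps} shows that $P=(s-t)S_\phi$. So $P$ is pure of weight $k$ by \eqref{eq:sum3}.
\end{proof}

\begin{prop}\label{prop:drop}
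A primitive solution which vanishes on $w(\bl)$ for all indices $\bl$ without ones is zero.
\end{prop}
\begin{proof}
Summation by parts gives
\[
P(t,s)=(s-t)\sum_{n\ge0}t^n\,(1-s)\sum_{m\ge0}\bigl(g(n,m+1)-g(n,0)\bigr)s^m.
\]
Hence $|P|\le(s-t)\sum_{n\ge1}\epsilon_nt^n$. Since $s-t\le1-t$ and $\epsilon_n\to0$ by \eqref{eq:error}, $P$ tends to $0$ at all the points required in Lemma \ref{lem:fiveterm}, including $(1,1)$. By Lemma \ref{lem:diamond},
\[
\lim_{s\to1}P(t,s)=(1-t)\sum_n\bigl(\zeta_{\le n}(\kk)-g(n,0)\bigr)t^n=\Li_\kk(t)-\sum_\bl c_\bl\Li_\bl(t).
\]
Here the multiple polylogarithm $\Li_\bl(t)$ equals $\pm I(0;w(\bl);t)$. Lemmas \ref{lem:fiveterm} and \ref{lem:pure} now give $\psi(w(\kk))=\sum_\bl\pm c_\bl\,\psi(w(\bl))=0$ for every admissible $\kk$.
\end{proof}

\begin{thm}\label{thm:drop}
The module $\cA^0/\ICF$ is spanned over $\ZZ$ by the words $w(\bl)$ with $\bl$ without ones.
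\end{thm}
\begin{proof}
The span $\mathcal B$ of these words is closed under the stuffle product. By (C3), its image in $\cA^0/\ICF$ is a subring. By Lemma \ref{lem:criterion} and Proposition \ref{prop:drop}, the group $\cA^0/(\mathcal B+\ICF)$ is divisible by every prime. It is finitely generated in each weight, so it is zero.
\end{proof}

We shall use Proposition \ref{prop:drop} in the following form.

\begin{cor}\label{cor:cube}
Let $\psi$ be a primitive solution of weight $k\ge3$ modulo an odd prime. If $\psi(x,y)$ lies in the ideal generated by $(x+y)^3$, then $\psi=0$.
\end{cor}
\begin{proof}
The hypothesis gives $\psi(-x-y,x)\in(y^3)$. Thus every monomial on the left-hand side of Lemma \ref{lem:special} contains $y$ at least twice, and $\gamma=0$. After the substitution $x\mapsto-x-y$ we get $[y,\psi(x,y)]\in(y^3)$.

Let $\bl$ be without ones and write $w(\bl)=e_1u$. The word $u$ begins and ends with $e_0$ and does not contain $e_1^2$. So neither $ue_1^2$ nor $e_1ue_1$ contains $e_1^3$. Pairing these two words with $[y,\psi]$ gives $\psi(ue_1)=0$ and $\psi(e_1u)=\psi(ue_1)$. Now apply Proposition \ref{prop:drop}.
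\end{proof}

\section{A reconstruction formula in characteristic three}\label{sec:three}

\subsection{Algebraic settings}
In $\ZZ\langle x,y\rangle$ put $y_j=(\ad x)^jy$. The $y_j$ freely generate a subalgebra $Y$, and
\[
\ZZ\langle x,y\rangle=\bigoplus_nYx^n=\bigoplus_nx^nY.
\]
In the rest of this section we work in $U=\FF_3\langle x,y\rangle$, and $\psi$ is a primitive solution of weight $k\ge3$ modulo $3$.

Adding a central variable to $x$ fixes $\psi$, by \eqref{eq:shift}, and it fixes every $y_j$. Hence $\psi$ is a primitive polynomial in the $y_j$. Let $\bar\psi(y_0,y_1,y_2)$ be obtained from it by setting $y_j=0$ for $j\ge3$. Then
\begin{equation}\label{eq:jets}
\psi(u,v)=\bar\psi\bigl(v,[u,v],[u,[u,v]]\bigr)\qquad\text{whenever }(\ad u)^3v=0.
\end{equation}
Put
\[
A=x^3,\qquad\ell=\ell(y_0,y_1,y_2)=y_2-[y_0,y_1]+y_0^3,\qquad Z=(x+y)^3=A+\ell.
\]
Since $y_{j+3}=[A,y_j]$, the subalgebra $R$ generated by $A$ and all the $y_j$ is free on $A,y_0,y_1,y_2$. It is also free on $A,y_0,y_1,Z$. We have $\psi\in R$ and $U=R\oplus Rx\oplus Rx^2$. The derivation $\partial=\ad x$ preserves $R$, and $\partial Z=[Z,y_0]$. Therefore, if $J$ is a $\partial$-stable ideal of $R$, the ideal of $U$ that it generates meets $R$ in $J$.

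Let $F_0$ be the derivation of $R$ which sends $A$ to $[A,y_0]$ and kills $y_0,y_1,Z$. Put $F_1=[\partial,F_0]$ and $F_2=[\partial,F_1]$. Using $y_2=Z-A+[y_0,y_1]-y_0^3$, we find the following values.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&A&y_0&y_1&Z\\\hline
F_0&[A,y_0]&0&0&0\\
F_1&[A,y_1]&0&[A,y_0]&0\\
F_2&[A,y_2]&-[A,y_0]&-[A,y_1]+[[A,y_0],y_0]&0
\end{array}
\end{equation}

\begin{defn}
We define linear operators $D_0,D_1,D_2$ on $R$ by
\[
D_0(r)=y_0r+F_0(r)-ry_0,\qquad D_1(r)=y_1r+F_1(r),\qquad D_2(r)=y_2r+F_2(r)-rA.
\]
\end{defn}

\subsection{Reconstruction from the class modulo $x^3$}
The next proposition is the counterpart of the reconstruction formula in \cite[Section 3.2]{Willwacher}.

\begin{prop}\label{prop:reconstruction}
We have $\psi=\bar\psi(D_0,D_1,D_2)(1)+\bar\psi(0,0,A)$.
\end{prop}
\begin{proof}
Extend $F_0$ to a linear operator on $U$ by $F_0(rx^i)=F_0(r)x^i$ for $r\in R$ and $0\le i\le2$. Extend $F_1$ and $F_2$ as the commutators $[x,F_0]$ and $[x,F_1]$. These operators kill $1$ and satisfy $[F_j,r]=F_j(r)$ for $r\in R$, so they do restrict to the given derivations of $R$.

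On $U\otimes\FF_3[u]/(u^3)$ consider the operators
\[
g_1=\frac{d}{du},\qquad g_2=-Au^2,\qquad g_3=y,\qquad g_4=x,\qquad g_5=y+F_0+F_1u-(F_2+A)u^2.
\]
Clearly $[g_1,g_3]=[g_1,g_4]=[g_2,g_4]=0$. The first two columns of \eqref{eq:table} give $[g_2,g_5]=[g_3,g_5]=0$. Since $[x,F_2]=[A,F_0]=-[A,y]$, we have
\begin{gather*}
[g_1,g_2]=Au,\qquad[g_2,g_3]=-[A,y]u^2,\qquad[g_3,g_4]=-y_1,\\
[g_4,g_5]=y_1+F_1+F_2u+[A,y]u^2,\qquad[g_5,g_1]=-F_1-(F_2+A)u.
\end{gather*}
Their sum is zero. So \eqref{eq:braid} holds, and Proposition \ref{prop:pentagon} applies to these operators.

Each $\psi(g_i,g_{i+1})$ is a polynomial in $u$ whose coefficients are operators on $U$. We take the constant terms. By \eqref{eq:antisym}, \eqref{eq:jets}, $g_1^3=0$ and $[A,y+F_0]=0$, we get
\[
\bar\psi(0,0,A)+0-\psi(x,y)+\bar\psi(y_0+F_0,y_1+F_1,y_2+F_2)-\bar\psi(y_0+F_0,F_1,A+F_2)=0.
\]
On the other hand, for every primitive polynomial $\phi$ and every $r\in R$, \eqref{eq:twosided} gives the identity of operators
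\begin{equation}\label{eq:D}
\phi(D_0,D_1,D_2)(r)=\phi(y_0+F_0,y_1+F_1,y_2+F_2)\circ r-r\circ\phi(y_0+F_0,F_1,A+F_2).
\end{equation}
Take $\phi=\bar\psi$ and $r=1$.
\end{proof}

\subsection{Reduction modulo $(x+y)^3$ and $y^3$}
Let $f(y_0,y_1)$ be the image of $\psi$ in $R/(A,Z)=\FF_3\langle y_0,y_1\rangle$. Equivalently, $f$ is obtained from $\bar\psi$ by setting $\ell=0$.

\begin{lem}\label{lem:modZ}
There is $c\in\FF_3$, which is zero unless $3\mid k$, such that
\[
\psi\equiv f(D_0,D_1)(1)-c\,(x^k+y^k)\pmod{(Z)}.
\]
\end{lem}
\begin{proof}
The $F_j$ kill $Z$, so the $D_j$ act on $R/(Z)=\FF_3\langle A,y_0,y_1\rangle$. Put $K=F_2-[F_0,F_1]+F_0^3$, which is a derivation. From \eqref{eq:table},
\[
K(A)=[A,\ell]=[A,Z],\qquad K(y_0)=-[A,y_0],\qquad K(y_1)=-[A,y_1].
\]
So $K=-\ad A$ on $R/(Z)$. Since $F_0(y_0)=F_0(y_1)=F_1(y_0)=0$, we have
\[
\ell(y_0+F_0,y_1+F_1,y_2+F_2)=\ell+K,\qquad\ell(y_0+F_0,F_1,A+F_2)=A+y_0^3+K.
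\]
Hence \eqref{eq:D} gives
\[
\ell(D_0,D_1,D_2)(r)=\ell r+K(r)-r(A+y_0^3)\equiv Ar-ry_0^3\pmod{(Z)}.
\]
By \eqref{eq:table}, the operator $\Lambda:r\mapsto Ar-ry_0^3$ commutes with $D_0$ and $D_1$. Write $\bar\psi$ in the free primitive generators $y_0,y_1,\ell$ and apply \eqref{eq:additive}. On $R/(Z)$ we get
\[
\bar\psi(D_0,D_1,D_2)=f(D_0,D_1)+\bar\psi(0,0,\Lambda).
\]
The polynomial $\bar\psi(0,0,T)$ is primitive. So it is zero, or it is $cT^n$ with $k=3n$ and $n$ a power of $3$. In the latter case $\Lambda^n(1)=x^k-y^k$. Proposition \ref{prop:reconstruction} now gives $\psi\equiv f(D_0,D_1)(1)+c(x^k-y^k)+cx^k$.
\end{proof}

Let $J$ be the ideal of $R$ generated by $Z$, $y_0^3$, $\partial(y_0^3)$ and $\partial^2(y_0^3)$. It is contained in the ideal $(y^3,Z)$ of $U$, and it is $\partial$-stable because $\partial^3=\ad A$. We have $F_0(y_0^3)=F_1(y_0^3)=0$ and $F_2(y_0^3)=-[A,y_0^3]$. So $F_0$ kills the first three generators and sends the last one to $-[A,y_0^3]$. Thus $J$ is stable under $F_0$, and hence under all $F_j$ and $D_j$.

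\begin{lem}\label{lem:mody}
On $R/J$ we have $[D_0,[D_0,D_1]]=0$.
\end{lem}
\begin{proof}
The operator $D_0$ is a derivation which kills $A$ and $y_0$ and sends $y_1$ to $[y_0,y_1]$. Hence $[D_0,[D_0,D_1]]$ is the sum of the left multiplication by $D_0^2(y_1)$ and the derivation
\[
[D_0,[D_0,F_1]]=D_0^2F_1-2D_0F_1D_0+F_1D_0^2.
\]
We have $D_0^2(y_1)=(\ad y_0)^2y_1=\partial(y_0^3)\in J$. By \eqref{eq:table}, the derivation acts on the generators of $R/J$ by
\[
y_0\mapsto0,\qquad A\mapsto[A,D_0^2(y_1)],\qquad y_1\mapsto(\ad y_0)^2[A,y_0]=[A,y_0^3].
\]
All three values lie in $J$.
\end{proof}

\section{The motivic relations are in $\ICF\otimes\ZZ_{(3)}$}\label{sec:main}

\subsection{The map $\theta$}
Let $\cN=\ZZ\langle a_2,a_3\rangle$ with $\deg a_i=i$. Let $\delta$ be the derivation of $\cN$ with $\delta(a_2)=a_3$ and $\delta(a_3)=0$.

\begin{defn}
Let $Y$ act on $\cN$ by $y_0\mapsto\delta$, $y_1\mapsto a_2$, $y_2\mapsto a_3$ and $y_j\mapsto0$ for $j\ge3$. We define a graded linear map $\theta:\ZZ\langle x,y\rangle\to\cN$ by
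\[
\theta(h)=h\cdot1,\qquad\theta(x^nh)=0\qquad(h\in Y,\ n\ge1).
\]
\end{defn}

\begin{prop}\label{prop:injective}
If $\psi$ is a primitive solution modulo $3$ and $\theta(\psi)=0$ in $\cN\otimes\FF_3$, then $\psi=0$.
\end{prop}
\begin{proof}
In weight $2$, $\psi$ is a multiple of $y_1$, and $\theta(y_1)=a_2$. Let $k\ge3$. Modulo $3$ we have $\ell(\delta,a_2,a_3)=a_3-a_3+\delta^3=0$, because $\delta^3$ is a derivation which kills both generators. Hence $\theta(\psi)=f(\delta,a_2)(1)$.

Define a linear map $\Theta:\cN\otimes\FF_3\to R/J$ by
\[
\Theta\bigl(h(a_2,a_3)\bigr)=h\bigl(D_1,[D_0,D_1]\bigr)(1).
\]
It intertwines $a_2$ with $D_1$. By Lemma \ref{lem:mody} and $D_0(1)=0$, it also intertwines $\delta$ with $D_0$. Therefore $f(D_0,D_1)(1)=\Theta(\theta(\psi))=0$ in $R/J$, and Lemma \ref{lem:modZ} gives
\[
\psi\equiv-cx^k\pmod{(y^3,Z)}.
\]
Exchanging $x$ and $y$ and using \eqref{eq:antisym}, we get $\psi\equiv cy^k$ modulo the ideal $(A,Z)$ of $U$. The ideal $(A,Z)$ of $R$ is $\partial$-stable, so $f=cy_0^k$.

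It follows that $f(D_0,D_1)(1)=0$ in $R$ itself. A second application of Lemma \ref{lem:modZ} gives $\psi\equiv-c(x^k+y^k)$ modulo $(Z)$. Thus the class of $\psi$ in $U/(Z)$ is both symmetric and antisymmetric in $x$ and $y$, so it is zero. By Corollary \ref{cor:cube}, $\psi=0$.
\end{proof}

\subsection{A basis over $\ZZ_{(3)}$}

\begin{defn}
For $\kk=(k_1,\dots,k_r)\in\{2,3\}^r$, we define $\beta(\kk)\in\cA$ by requiring that $\langle\beta(\kk),h\rangle$ be the coefficient of $a_{k_1}\cdots a_{k_r}$ in $\theta(h)$, for all $h\in\ZZ\langle x,y\rangle$.
\end{defn}

The map $\theta$ kills the words which begin with $x$. Since $\delta(1)=0$, it also kills the words which end with $y$. Hence $\beta(\kk)\in\cA^0$. For example,
\[
\beta(2)=-e_1e_0,\qquad\beta(3)=e_1e_0^2-e_1^2e_0,\qquad\beta(2,2)=e_1e_0e_1e_0+2e_1^2e_0^2.
\]

\begin{lem}\label{lem:beta}
The span of the $\beta(\kk)$ is a subring of $(\cA^0,\shuffle)$, and $L(\beta(\kk))$ is the integral \eqref{eq:integrals}.
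\end{lem}
\begin{proof}
The projection from $\bigoplus_nx^nY$ to $Y$ is a map of coalgebras, and the primitive elements $y_j$ act on $\cN$ by coderivations. So $\theta$ is a map of coalgebras, and its transpose respects shuffle products.

The series $H(t)$ of iterated integrals from $\varepsilon$ to $t$ satisfies $dH=H\bigl(x\frac{dt}t+y\frac{dt}{t-1}\bigr)$. Write $H=\varepsilon^{-x}H_1t^x$. Then $H_1(\varepsilon)=1$ and
\[
dH_1=H_1\sum_{j\ge0}y_j\frac{\log^jt}{j!}\frac{dt}{t-1}.
\]
Let $\varepsilon\to0$ in $H_1$, and write the operator by which $H_1$ acts on $\cN$ as $H_2\exp(\delta\log(1-t))$. Since $[\delta,a_2]=a_3$ and $[\delta,a_3]=0$, we get $dH_2=H_2(a_2\eta_2+a_3\eta_3)$ and $H_2(0)=1$. Apply this operator to $1$ and let $t\to1$.
\end{proof}

\begin{thm}\label{thm:main}
We have $\ICF\otimes\ZZ_{(3)}=\Imot\otimes\ZZ_{(3)}$. The module $(\cA^0/\ICF)\otimes\ZZ_{(3)}$ is free, and the elements $\beta(\kk)$ with $\kk\in\{2,3\}^r$, $r\ge0$, form a basis. In particular, every MZV is a $\ZZ_{(3)}$-linear combination of the integrals \eqref{eq:integrals} of the same weight.
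\end{thm}
\begin{proof}
Let $\mathcal B$ be the span of the $\beta(\kk)$. A primitive solution $\psi$ modulo $3$ kills $\mathcal B$ exactly when $\theta(\psi)=0$. By Proposition \ref{prop:injective} and Lemmas \ref{lem:criterion} and \ref{lem:beta}, we have $\cA^0=\mathcal B+\ICF+3\cA^0$. There are $d_k$ elements $\beta(\kk)$ of weight $k$. By Nakayama's lemma they give the first of two surjections
\[
\ZZ_{(3)}^{\,d_k}\longrightarrow(\cA^0/\ICF)_k\otimes\ZZ_{(3)}\longrightarrow(\cA^0/\Imot)_k\otimes\ZZ_{(3)}.
\]
The last module is free of rank $d_k$ by \cite{BrownMT}. Hence both maps are isomorphisms.
\end{proof}

\begin{cor}\label{cor:final}
Let $f_k$ be the number of indices of weight $k$ without ones. The group $(\Imot/\ICF)_k$ is finite of order prime to $6$, and it is generated by at most $f_k-d_k$ elements.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:main} and \cite{Hirose}. For the second, we have $(\cA^0/\ICF)_k\simeq\ZZ^{d_k}\oplus(\Imot/\ICF)_k$, and this group is generated by $f_k$ elements by Theorem \ref{thm:drop}.
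\end{proof}

\begin{rem}
The proof that the $\beta(\kk)$ span uses neither motives nor the results at the prime $2$. It is therefore also a new proof that $(\cA^0/\ICF)_k$ has rank at most $d_k$. For $p\ge5$, the analogue of $R/(A,Z)$ is free on $p-1$ generators instead of two, and we know of no substitute for Lemma \ref{lem:mody} that would lead to the bound $d_k$. Whether $\ICF=\Imot$ holds over $\ZZ$ remains open.
\end{rem}

\appendix

\section{Proof of a complementary lemma}\label{sec:appendix}

We prove Lemma \ref{lem:special}. The argument adapts those of Furusho \cite{FurushoHex} and Drinfeld \cite{Drinfeld} so that only $2$ has to be inverted.

\begin{lem}\label{lem:cocycle}
Let $h\in\FF_p\langle x,y\rangle$ be homogeneous of degree $n\ge3$. Suppose that
\[
h(x_1+x_2,x_3)+h(x_1,x_2)-h(x_1,x_2+x_3)-h(x_2,x_3)=0
\]
in $\FF_p\langle x_1,x_2,x_3\rangle$. Then $h$ is a multiple of $(x+y)^n-x^n-y^n$.
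\end{lem}
\begin{proof}
Setting $x_2=0$ gives $h(x,0)=h(0,y)=0$. Next take the coefficient of a word which contains $x_1$ and $x_3$, and contains $x_2$ exactly once. It shows that two words other than $x^n,y^n$ which differ in one letter have the same coefficient in $h$. For $n\ge3$, the $n$-cube stays connected when two opposite vertices are removed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:special}]
Use the labels $1,\dots,5$. Put $x_i=X_{i5}$, $u=x_1+x_2=-x_3-x_4$ and $v=x_2+x_3=-x_4-x_1$. For a cyclic rotation $(i,j,h,l)$ of $(1,2,3,4)$ put $b_i=\psi(X_{jh},X_{hl})$. This element commutes with $x_i$. By \eqref{eq:shift}, Proposition \ref{prop:pentagon} for the four cyclic orders $(i,5,j,h,l)$ reads
\begin{align*}
\psi(x_1,x_2)+\psi(x_2,-v)+\psi(v,x_1)&=-b_1-b_2,\\
\psi(x_2,x_3)+\psi(x_3,u)+\psi(-u,x_2)&=-b_2-b_3,\\
\psi(x_3,x_4)+\psi(x_4,v)+\psi(-v,x_3)&=-b_3-b_4,\\
\psi(x_4,x_1)+\psi(x_1,-u)+\psi(u,x_4)&=-b_4-b_1.
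\end{align*}
Put $\rho(x,y)=\psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)$. By \eqref{eq:antisym}, the alternating sum of the four equations is
\[
\rho(u,x_3)+\rho(x_1,x_2)-\rho(x_1,v)-\rho(x_2,x_3)=0.
\]
So $\rho$ is symmetric by Lemma \ref{lem:cocycle}. It is antisymmetric by \eqref{eq:antisym}. Hence $\rho=0$.

Now let $h(x,y)$ be the left-hand side in Lemma \ref{lem:special}. Then
\[
h(u,x_3)+h(x_1,x_2)-h(x_1,v)-h(x_2,x_3)=[x_1,q_1]+[x_2,q_2]+[x_3,q_3],
\]
where
\begin{align*}
q_1&=\psi(x_4,u)+\psi(-u,x_1)-\psi(x_4,x_1),\\
q_2&=\psi(x_4,u)+\psi(-u,x_2)-\psi(x_4,v)-\psi(-v,x_2),\\
q_3&=\psi(x_4,x_3)-\psi(x_4,v)-\psi(-v,x_3).
\end{align*}
The fourth and third equations give $q_1=b_4+b_1$ and $q_3=b_4+b_3$. Since $\rho=0$, the difference $q_2-q_1$ is the left-hand side of the first equation. So $q_2=b_4-b_2$. Therefore
\[
[x_1,q_1]+[x_2,q_2]+[x_3,q_3]=[x_1+x_2+x_3,b_4]=-[x_4,b_4]=0,
\]
and Lemma \ref{lem:cocycle} applies to $h$.
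\end{proof}

\end{document}
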